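\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zsv}{\mathcal{Z}^{\mathrm{sv}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\zb}{\bar z}
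\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dbl}{dbl}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\RE}{Re}

\title{Feynman periods generate almost all multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portner has proved that every single-valued multiple zeta value (MZV) is a rational linear combination of massless Feynman periods. Modulo products, this accounts for all MZVs of odd weight and for none of even weight. We prove that almost all MZVs of even weight occur as well: modulo products, Feynman periods span the MZVs of weight $N$ up to a codimension that is exponentially small compared with the expected dimension. If one inverse Gram determinant is allowed in the integrand, no MZV of weight at least three is missed. To prove this, we represent single-valued polylogarithms by four-dimensional Feynman integrals, and show that integration against $1/(z-\zb)$ acts on their words by doubling letters. We then bound the cokernel of this operation by reduction modulo two.
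\end{abstract}

\section{Overview}

To a connected graph $G$ with edge variables $\alpha_e$ one attaches the polynomial $\Psi_G=\sum_T\prod_{e\notin T}\alpha_e$, the sum being over spanning trees. The space $\cP$ of \emph{Feynman periods} \cite{Br17,Por} is the $\Q$-span of all absolutely convergent projective integrals
\[
\int_{\alpha_e>0}\frac{q(\alpha)}{\Psi_G(\alpha)^k}\,\Omega ,
\]
where $q$ is a polynomial over $\Q$ and $\Omega$ is the projective volume form. These are the values of convergent massless propagator integrals, with numerators, in even dimensions.

The computations of Broadhurst--Kreimer \cite{BK} showed that many Feynman periods are combinations of \emph{multiple zeta values} (MZVs)
\[
\zeta(n_1,\dots,n_d)=\sum_{0<k_1<\dots<k_d}k_1^{-n_1}\cdots k_d^{-n_d},\qquad n_d\ge2,
\]
and Brown proved this for infinite families of graphs \cite{Br09}. The converse problem is to decide which MZVs are Feynman periods. Not all are expected to be: conjecturally $\zeta(2)\notin\cP$, and the Galois coaction then rules out many multiples of $\zeta(2)$ too \cite{PS,Br17}. It is therefore natural to work modulo products. Let $\cZ$ be the algebra of MZVs, let $\cZ_N$ be the span of those of weight $n_1+\dots+n_d=N$, and put $\cZ_0=\Q$ and $\cD_N=\sum_{0<i<N}\cZ_i\cZ_{N-i}$.

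\begin{question}
How much of $\cZ_N/\cD_N$ is spanned by Feynman periods?
\end{question}

The odd zeta values come from wheels, and also from zig-zags \cite{BS}. The strongest general result is due to Portner \cite[Theorem 1.8]{Por}, who proved that $\cP$ contains the algebra $\Zsv$ of single-valued MZVs. This answers the question for odd $N$. For even $N$ every single-valued MZV lies in $\cD_N$, and to our knowledge the only nonzero classes previously found come from finitely many computations in low weight, beginning with $\zeta(3,5)$ \cite{BK,Sch10,PS}.

We answer the question asymptotically. Let $\fg_N$ be the weight $N$ part of the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ over $\Q$ \cite{Dr}. For $N\ge3$ there is a surjection
\[
\per:\fg_N^*\longrightarrow \cZ_N/\cD_N ,
\]
constructed by Furusho \cite{Fu} and conjectured to be bijective. By \cite{Br12,OAI}, the space $\fg_N^*$ is the space of motivic MZVs of weight $N$ modulo products, and
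\[
\dim\fg_N^*\sim\rho^N/N,\qquad\text{where }\rho=1.3247\ldots\text{ satisfies }\rho^3=\rho+1 .
\]

\begin{theorem}\label{thm:main}
There is a constant $c<\rho$ with the following property. For every even $N\ge4$, the space $\fg_N^*$ has a subspace of codimension $O(c^N)$ whose image under $\per$ consists of classes of elements of $\cP\cap\cZ_N$. In particular, the algebra $\cZ$ is generated by $\pi^2$, by $\cP\cap\cZ$, and by $O(c^N)$ further MZVs in each even weight $N$.
\end{theorem}

Thus the proportion of $\fg_N^*$ realized by Feynman periods tends to $1$ exponentially fast. We do not prove that the codimension is zero; see Section \ref{sec:exact}.

All the periods we use are explicit position space integrals in four dimensions. If we allow the integrand to be divided by the Gram determinant of one triple of vertices, we obtain an exact statement. We call a function $F$ of $z\in\CC$ \emph{odd} if $F(\zb)=-F(z)$, and \emph{even} if $F(\zb)=F(z)$. For an odd single-valued polylogarithm $F$, put
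\begin{equation}\label{eq:J}
J(F)=\frac1\pi\int_{\CC}\frac{F(z)}{z-\zb}\,\frac{\dd^2z}{z(z-1)},
\end{equation}
where $\dd^2z$ is Lebesgue measure. These numbers are integrals of the enlarged kind, by \eqref{eq:J4} below.

\begin{theorem}\label{thm:gram}
For even $N\ge4$, the numbers $J(F)$ with $F$ odd of weight $N-1$ span $\cZ_N/\cD_N$. Together with $\pi^2$ and $\Zsv$ they generate $\cZ$.
\end{theorem}

The $J(F)$ are special values of generalized single-valued hyperlogarithms with the letter $z-\zb$, which were studied by Chavez--Duhr \cite{CD} and Schnetz \cite{Sch21}. Schnetz proved that such values are MZVs, and Theorem \ref{thm:gram} is a converse.

\subsection{Overview of the proof}

Single-valued polylogarithms are indexed by words in two letters $x,y$, and the odd ones correspond to combinations of words that change sign under reversal. The proof has three steps.

First we evaluate \eqref{eq:J}. For a word $w$, let
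\begin{equation}\label{eq:deltastar}
\delta^*w=\sum_{w=uav,\ |v|\text{ even}}uaav ,
\end{equation}
where $a$ denotes a single letter. We show that, modulo products, $J(F)$ is twice the MZV obtained by applying $\delta^*$ to the word of $F$.

\begin{ex}
The word $xy-yx$ corresponds to $F=-4iD$, where $D$ is the Bloch--Wigner dilogarithm. We have $\delta^*(xy-yx)=xyy-yxx$. The MZVs of $xyy$ and $yxx$ are $\zeta(3)$ and $-\zeta(3)$, so $J(F)=4\zeta(3)$.
\end{ex}

Next we show that $F/(z-\zb)$ is a four-dimensional Feynman integral with three external points, for every odd $F$. We build it recursively by inverting the Laplacian, as in Schnetz's theory of graphical functions \cite{Sch14}. The volume form of $\R^4$ contributes a factor $(z-\zb)^2$. So a product of \emph{three} such integrals leaves exactly the pole in \eqref{eq:J}, and $J(F_1F_2F_3)$ is a Feynman period whenever $F_1,F_2,F_3$ are odd.

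It remains to bound the space of $\psi\in\fg_N$ that are orthogonal to all the resulting words. Here we use a structure theorem from OpenAI's proof of the Deligne--Drinfeld conjecture \cite{OAI}, which attaches to the reduction of $\psi$ modulo two a leading part in a free Lie algebra. We show that orthogonality imposes a linear condition on the first four letters of this leading part, and that the Lie elements satisfying this condition are exponentially rare.

\section{Polylogarithms and Feynman periods}

This section fixes notation and collects standard facts.

\subsection{Words}

We pair noncommutative polynomials by declaring the words to be orthonormal. We write $\tilde w$ for the reversal of $w$, and $\shuffle$ for the shuffle product. For a letter $a$, the linear map $w\mapsto a^{-1}w$ deletes an initial $a$ and kills the words that do not begin with $a$. The map $w\mapsto wa^{-1}$ is defined symmetrically.

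Lie polynomials are orthogonal to shuffles of nonempty words. Modulo such shuffles, in any alphabet and over $\mathbb Z$, we have
\begin{equation}\label{eq:lie}
uav\equiv(-1)^{|v|}(u\shuffle\tilde v)\,a .
\end{equation}
This follows from the identity $uav=\sum_{v=v_1v_2}(-1)^{|v_1|}\big((u\shuffle\tilde v_1)a\big)\shuffle v_2$. In particular $\tilde w\equiv(-1)^{|w|-1}w$.

\subsection{Single-valued polylogarithms}

In an expression such as $z-a$, the letters $a=x$ and $a=y$ stand for the points $0$ and $1$. Let $L(z)=\sum_wL_w(z)w$ be the solution of
\[
L'(z)=\Big(\frac xz+\frac y{z-1}\Big)L(z),\qquad L(z)\sim z^x\quad(z\to0).
\]
Its regularized value at $1$ is the Drinfeld associator $\Phi$, whose coefficients of length $N$ span $\cZ_N$. The elements of $\fg_N$ are Lie polynomials in $x,y$, so a word $w$ of length $N$ defines an element of $\fg_N^*$. Furusho's map $\per$ sends this element to the class of $\langle w,\Phi\rangle$.

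We recall Brown's series $\cL(z)=\sum_w\cL_w(z)w$ of single-valued polylogarithms \cite{Br04,Br14}; see also \cite[Section 2]{Sch14}.
\begin{enumerate}[(S1)]
\item The $\cL_w$ are linearly independent real analytic functions on $\CC\setminus\{0,1\}$. They satisfy $\partial_z\cL_{aw}=\cL_w/(z-a)$ and $\cL_u\cL_v=\cL_{u\shuffle v}$.
\item In the local coordinate $t=z$, $z-1$ or $1/z$, each $\cL_w$ is a polynomial in $\log|t|^2$ with coefficients real analytic at $t=0$. We have $\cL\sim|z|^{2x}$ at $0$ and $\cL\sim|z-1|^{2y}W$ at $1$, for a group-like series $W$. By definition, $\Zsv_n\subseteq\cZ_n$ is spanned by the coefficients of $W$ of length $n$.
\item We have $\cL(z)=L(z)\cdot\tilde L(\zb)\big|_{y\mapsto W^{-1}yW}$.
\end{enumerate}

\begin{define}
Let $\cV_n=\sum_{|w|\le n}\Zsv_{n-|w|}\,\cL_w$. The \emph{word} of $F=\sum_wc_w\cL_w\in\cV_n$ is the rational combination $[F]=\sum_{|w|=n}c_ww$.
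\end{define}

Thus $\cV_m\cV_n\subseteq\cV_{m+n}$ and $[FG]=[F]\shuffle[G]$. Put $\lambda(z)=2+\big|\log|z|\big|+\big|\log|z-1|\big|$. We write $O^*(M)$ for a function that is $O(\lambda^kM)$ for some $k$.

\begin{lem}\label{lem:V}
Let $F\in\cV_n$.
\begin{enumerate}
\item The functions $F(1-z)$ and $F(\zb)$ lie in $\cV_n$, and the word of $F(\zb)$ is the reversal of $[F]$.
\item We have $\partial_zF=\sum_aF_a/(z-a)$ and $\partial_{\zb}F=\sum_aF^a/(\zb-a)$, where $F_a,F^a\in\cV_{n-1}$ have words $a^{-1}[F]$ and $[F]a^{-1}$. If $F$ tends to zero at $a$, then so do $F_a$ and $F^a$.
\item Near $a$ we have $F=\sum_jc_j\log^j|z-a|^2+O^*(|z-a|)$ with $c_j\in\Zsv_{n-j}$.
\item On $(0,1)$ we have $F\in\sum_w\cZ_{n-|w|}L_w$. Its part of length $n$ is given by $\res[F]$, where $\res w=\sum_{w=uv}u\shuffle\tilde v$.
\item If $F$ is odd, then $F/(z-\zb)$ is real analytic on $\CC\setminus\{0,1\}$ and is $O^*\big((1+|z|)^{-2}\big)$.
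\end{enumerate}
\end{lem}
\begin{proof}
An antiholomorphic function on $\CC\setminus\{0,1\}$ that is $O^*(1)$ is constant. So a function with expansions as in (S2) is determined by its $z$-derivative and its regularized value at $0$. By (S3),
\[
\partial_{\zb}\cL=\cL\cdot\Big(\frac x{\zb}+\frac{W^{-1}yW}{\zb-1}\Big).
\]
Part 1 now follows by induction on $n$. Parts 2 and 3 follow from part 1, (S1) and (S2), and part 4 from (S3). If $F$ is odd, then each coefficient in the expansions (S2) is odd, hence divisible by $t-\bar t$. This gives part 5.
\end{proof}

A combination of words $f$ is \emph{antipalindromic} if $\tilde f=-f$. By part 1, the words of the odd elements of $\cV_n$ are exactly the antipalindromic combinations of length $n$.

\subsection{Position space}

Write $1$ for the point $(1,0,0,0)\in\R^4$. An \emph{integrand} is a Laurent polynomial over $\Q$ in the squared distances between $0$, $1$ and finitely many variable points of $\R^4$. Let $\cP_4$ be the $\Q$-span of the absolutely convergent integrals
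\[
\int I(Y_1,\dots,Y_n)\prod_{i=1}^n\frac{\dd^4Y_i}{\pi^2}
\]
of integrands $I$. It is an algebra by Fubini's theorem.

\begin{lem}\label{lem:param}
We have $\cP_4\subseteq\cP$.
\end{lem}
\begin{proof}
Let $G$ be the complete graph on $0,1,Y_1,\dots,Y_n$, and let $e_0$ be the edge joining $0$ to $1$. Write $I=q(Y)/\prod_{e\ne e_0}Q_e^{\nu_e}$, where $Q_e$ is the squared length of $e$, all $\nu_e\ge1$, and $q$ is a polynomial. Insert
\[
Q_e^{-\nu_e}=\frac1{(\nu_e-1)!}\int_0^\infty\beta_e^{\nu_e-1}\exp(-\beta_eQ_e)\,\dd\beta_e .
\]
The integral remains absolutely convergent, so we may integrate in any order.

Write $\sum_T\prod_{e\in T}\beta_e=K+\beta_{e_0}U$ for the sum over spanning trees of $G$. By the matrix-tree theorem, the Gaussian integral over $Y$ is $\exp(-K/U)$ times an element of $\Q[\beta,U^{-1}]$. Integrating out the overall scale of $\beta$ leaves a projective integral of a polynomial divided by $U^iK^j$, and we may take $i,j\ge1$. Now use
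\[
\frac1{U^iK^j}=\frac{(i+j-1)!}{(i-1)!\,(j-1)!}\int_0^\infty\frac{\beta_{e_0}^{i-1}\,\dd\beta_{e_0}}{(K+\beta_{e_0}U)^{i+j}}
\]
and substitute $\alpha_e=1/\beta_e$. The result is an absolutely convergent integral whose denominator is a power of $\Psi_G$ times a monomial. No $\alpha_e$ divides $\Psi_G$, so convergence forces the monomial to divide the numerator.
\end{proof}

\section{Odd polylogarithms and their integrals}

In this section we compute $J(F)$ modulo products. We write it as the value at $1$ of a single-valued primitive, and find a differential equation for this primitive along the real line.

\subsection{A single-valued primitive}

\begin{define}
For odd $F\in\cV_n$, let
\[
G_F(z)=\frac1\pi\int_{\CC}\frac{F(t)}{\bar t-t}\Big(\frac1{z-t}+\frac1t\Big)\dd^2t .
\]
\end{define}

The function $F/(\zb-z)$ lies in $L^p(\CC)$ for $1<p<\infty$, by Lemma \ref{lem:V}. The usual properties of the Cauchy and Beurling transforms \cite[Chapter V]{Ah} show that $G_F$ is bounded, H\"older continuous of every exponent less than $1$, and smooth away from $0$ and $1$. They also give $\partial_zG_F\in L^3(\CC)$ and
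\[
\partial_{\zb}G_F=\frac F{\zb-z},\qquad G_F(0)=0,\qquad G_F(1)=J(F).
\]

Since $F$ is odd, $F^a(z)=-F_a(\zb)$. Hence $\nabla_aF:=F_a+F^a$ is an odd element of $\cV_{n-1}$. Choose $B_a\in\cV_n$ with $\partial_zB_a=F_a/(z-a)$, and put $E_a(z)=B_a(\zb)$. Then
\[
\partial_{\zb}E_a=-\frac{F^a}{\zb-a},\qquad [E_a]=-([F]a^{-1})\,a .
\]
As $F_a$ tends to zero at $a$, we have $E_a=E_a(a)+O^*(|z-a|)$ near $a$, with $E_a(a)\in\Zsv_n$.

\begin{lem}\label{lem:ode}
With $c_a=G_{\nabla_aF}(a)+E_a(a)$, we have
\[
\partial_zG_F=\frac F{z-\zb}+\sum_a\frac{G_{\nabla_aF}+E_a-c_a}{z-a}.
\]
\end{lem}
\begin{proof}
Let $\Theta$ be the left side minus the right side. In $\partial_{\zb}\Theta$ the terms containing $F$ and $F_a$ cancel. The coefficient of $F^a$ is
\[
-\frac1{(\zb-a)(z-\zb)}+\frac1{(z-a)(z-\zb)}+\frac1{(z-a)(\zb-a)}=0 .
\]
So $\Theta$ is holomorphic on $\CC\setminus\{0,1\}$. Each numerator $G_{\nabla_aF}+E_a-c_a$ is $O^*(1)$ everywhere and $O(|z-a|^{1/2})$ near $a$. Therefore $\Theta\in L^3(\CC)$, which forces $\Theta=0$.
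\end{proof}

\subsection{Evaluation modulo products}

Let $\dbl(w)=\sum_{w=uav}uaav$, and define a linear map on words by
\begin{equation}\label{eq:h}
h(w)=\sum_{w=uv}u\shuffle\dbl(\tilde v)+\sum_{w=uav}\big(u\shuffle(\tilde va)\big)a .
\end{equation}

\begin{lem}\label{lem:h}
For each letter $b$ we have $b^{-1}h(w)=h(b^{-1}w)+h(wb^{-1})+\res\big((wb^{-1})b\big)$.
\end{lem}
\begin{proof}
The map $b^{-1}$ is a derivation of the shuffle product, and $b^{-1}\dbl(v)=\dbl(b^{-1}v)+b(b^{-1}v)$. In both sums of \eqref{eq:h}, deleting the first letter of $u$ gives $h(b^{-1}w)$, and deleting the first letter of $\tilde v$ gives $h(wb^{-1})$. Further terms occur only if $w$ ends with $b$. In that case the first sum contributes $u\shuffle\tilde v$ for each factorization $w=uv$ with $v$ nonempty. The second sum contributes $w$, from its term with $v$ empty. Together these make up $\res w$.
\end{proof}

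\begin{prop}\label{prop:J}
If $F\in\cV_{N-1}$ is odd, then $J(F)\in\cZ_N$ and
\[
J(F)\equiv2\,\langle\delta^*[F],\Phi\rangle\pmod{\cD_N}.
\]
\end{prop}
\begin{proof}
We claim that on $(0,1)$ the function $G_F$ lies in $\sum_{|w|\ge1}\cZ_{N-|w|}L_w$, with part of length $N$ given by $-h[F]$. The claim implies that $J(F)\in\cZ_N$, on letting $z\to1$.

For $N\le2$ we have $F=0$. For larger $N$, Lemma \ref{lem:ode} shows that the derivative of $G_F$ along $(0,1)$ is
\[
(\partial_z+\partial_{\zb})G_F=\sum_a\frac{G_{\nabla_aF}+E_a-c_a}{z-a}.
\]
By induction and Lemma \ref{lem:V}, the numerator lies in $\sum_w\cZ_{N-1-|w|}L_w$. Its part of length $N-1$ is
\[
-h\big(a^{-1}[F]+[F]a^{-1}\big)-\res\big(([F]a^{-1})a\big)=-a^{-1}h[F],
\]
by Lemma \ref{lem:h}. Integrating from $0$ proves the claim.

It follows that $J(F)\equiv-\langle h[F],\Phi\rangle$ modulo $\cD_N$, and we may compute $h[F]$ modulo shuffles. The first sum in \eqref{eq:h} reduces to $\dbl(\tilde w)$, which contributes $-\dbl[F]$ because $[F]$ is antipalindromic. By \eqref{eq:lie}, the second sum reduces to $-\sum_{w=uav}(-1)^{|v|}uaav$. The terms with $|v|$ odd cancel, leaving $h[F]\equiv-2\delta^*[F]$.
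\end{proof}

\section{Construction of some Feynman periods}

We now show that $J$ takes a product of three odd functions to a Feynman period. The point that needs care is absolute convergence in all the variables together, so we carry a bound through the recursion.

\subsection{Representations and majorants}

To $X\in\R^4$ attach $z=X_1+i(X_2^2+X_3^2+X_4^2)^{1/2}$, so that $|X|=|z|$ and $|X-1|=|z-1|$. Even functions of $z$ thereby become functions on $\R^4$. On them, the Laplacian and the integral are
\begin{equation}\label{eq:lap}
\Delta=4\partial_z\partial_{\zb}-4\,\frac{\partial_z-\partial_{\zb}}{z-\zb},\qquad
\int_{\R^4}f\,\frac{\dd^4X}{\pi^2}=-\frac1{2\pi}\int_{\CC}f\,(z-\zb)^2\,\dd^2z .
\end{equation}

\begin{define}
A function on $\R^4\setminus\{0,1\}$ is \emph{represented with majorant $M$} if it is a finite sum of functions $\int I(X,Y_1,\dots,Y_n)\prod_i\dd^4Y_i/\pi^2$, where each $I$ is an integrand satisfying $\int|I|\prod_i\dd^4Y_i=O^*(M(X))$.
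\end{define}

A product of represented functions is represented, and the majorants multiply. A Laurent polynomial in $|z|^2$ and $|z-1|^2$ is represented with its absolute value as majorant, and an element of $\cP_4$ is represented with majorant $1$. Put
\[
M_\infty=(1+|X|)^{-2},\qquad M_0=\min(1,|X|),\qquad M_1=\min(1,|X-1|).
\]

\begin{lem}\label{lem:est}
For every $k$ we have
\begin{align}
\int\frac1{|X-Y|^2}\,\frac{\lambda(Y)^k}{|Y|^2|Y-1|^2}\,\dd^4Y&=O^*(M_\infty),\label{eq:est1}\\
\int\Big|\frac1{|X-Y|^2}-\frac1{|Y|^2}\Big|\,\frac{\lambda(Y)^k(1+|Y|)}{|Y|\,|Y-1|^2}\,\dd^4Y&=O^*(M_0).\label{eq:est2}
\end{align}
\end{lem}
\begin{proof}
An inverse square is locally integrable on $\R^4$. When the poles of two inverse squares approach each other, their product has an integral that grows logarithmically. This proves \eqref{eq:est1} for bounded $X$. For large $X$, the region $|Y|\le|X|/2$ contributes $O^*(|X|^{-2})$, and so does its complement, by scaling.

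In \eqref{eq:est2}, the first factor is $O(|X|/|Y|^3)$ on the region $|Y|\ge\frac32|X|$, so this region contributes $O^*(M_0)$. On the region $|Y|\le\frac32|X|$ we bound the two inverse squares separately. By scaling, each contributes $O^*(|X|)$ when $|X|\le\frac12$, and by the opening remark each contributes $O^*(1)$ otherwise.
\end{proof}

\subsection{Representing polylogarithms}

Write any function as $V=V_++(z-\zb)V_-$ with $V_\pm$ even. Then
\begin{equation}\label{eq:pm}
(VR)_+=V_+R_++(z-\zb)^2V_-R_-,\qquad (VR)_-=V_+R_-+V_-R_+ .
\end{equation}
We shall take $R=1/(z-a)$ or $R=R_{ab}:=1/\big((z-a)(\zb-b)\big)$. In these cases $R_\pm$ are Laurent polynomials in $|z|^2$ and $|z-1|^2$, and both $|R_+|$ and $|(z-\zb)R_-|$ are at most $|R|$.

\begin{prop}\label{prop:rep}
The following hold for every $n\ge0$.
\begin{enumerate}
\item If $F\in\cV_n$ is odd, then $F_-=F/(z-\zb)$ is represented with majorant $M_\infty$.
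\item If $F\in\cV_n$ is even, then it is represented with majorant $1$. If moreover it tends to zero at $a\in\{0,1\}$, then it is represented with majorant $M_a$.
\item $\Zsv_n\subseteq\cP_4$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. For $F\in\cV_n$ write $\partial_z\partial_{\zb}F=\sum_{a,b}V_{ab}R_{ab}$, where $V_{ab}=(F_a)^b$ has weight $n-2$.

Suppose that $F$ is odd. By \eqref{eq:lap}, $\Delta F_-=4\sum_{a,b}(V_{ab}R_{ab})_-$. Both $(R_{ab})_-$ and $M_\infty|R_{ab}|$ are $O(|X|^{-2}|X-1|^{-2})$. By \eqref{eq:pm} and induction, $\Delta F_-$ is represented with majorant $|X|^{-2}|X-1|^{-2}$. Then \eqref{eq:est1} shows that
\[
-\frac14\int\frac{\Delta F_-(Y)}{|X-Y|^2}\,\frac{\dd^4Y}{\pi^2}
\]
is represented with majorant $M_\infty$. Its difference from $F_-$ is harmonic away from $0$ and $1$, grows at most logarithmically at those points, and tends to zero at infinity. The difference therefore vanishes, which proves part 1.

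Suppose next that $F$ is even and tends to zero at $0$. Now
\[
\Delta F=4\sum_{a,b}(V_{ab}R_{ab})_+-8\sum_a\Big(\frac{F_a}{z-a}\Big)_-,\qquad\text{and}\qquad\Big(\frac1{z-a}\Big)_-=-\frac1{2|z-a|^2}.
\]
Expand this by \eqref{eq:pm}. The only coefficients of size $|X|^{-2}$ at the origin multiply the even parts of $V_{ab}$ and $F_a$ with $a=b=0$. These tend to zero at $0$ by Lemma \ref{lem:V}, so they have majorant $M_0$. It follows that $\Delta F$ is represented with majorant $(1+|X|)/(|X|\,|X-1|^2)$. Then \eqref{eq:est2} shows that
\[
-\frac14\int\Big(\frac1{|X-Y|^2}-\frac1{|Y|^2}\Big)\Delta F(Y)\,\frac{\dd^4Y}{\pi^2}
\]
is represented with majorant $M_0$. Its difference from $F$ is harmonic and $O^*(1)$, hence constant, and the constant is zero because both functions vanish at $0$. The symmetry $X\mapsto1-X$ handles even functions that tend to zero at $1$. In particular, $\log|z|^2$ and $\log|z-1|^2$ are represented.

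Now let $F\in\cV_n$ be any even function, and let $F(a)$ be its regularized value at $a$. Subtract from $F$ the terms $c_j\log^j|z-a|^2$ of Lemma \ref{lem:V}. For $j\ge1$ we have $c_j\in\cP_4$ by induction, so $F-F(a)$ is represented with majorant $1$. Hence the constant $F(1)-F(0)$ is represented with majorant $1$. Multiply it by the integrand of the elementary one-loop integral
\[
\int\frac{(z-\zb)^2}{|X|^4|X-1|^4}\,\frac{\dd^4X}{\pi^2}=-6
\]
and integrate. This shows that $F(1)-F(0)\in\cP_4$. For $F=(\cL_w)_+$ this number is $\langle w,W\rangle$, which proves part 3. Finally $F(0)\in\Zsv_n\subseteq\cP_4$, which completes part 2.
\end{proof}

Part 3 is a four-dimensional form of Portner's theorem. The new periods come from part 1.

\begin{cor}\label{cor:three}
If $F_1,F_2,F_3$ are odd single-valued polylogarithms, then $J(F_1F_2F_3)\in\cP_4$.
\end{cor}
\begin{proof}
For any odd $F$, equation \eqref{eq:lap} gives
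\begin{equation}\label{eq:J4}
J(F)=-2\int\frac{F_-}{(z-\zb)^2}\,\RE\Big(\frac1{z(z-1)}\Big)\frac{\dd^4X}{\pi^2}.
\end{equation}
Here $(z-\zb)^2$ is $-4$ times the Gram determinant of $X$ and $1$. When $F=F_1F_2F_3$ this denominator disappears, since $F_-/(z-\zb)^2=(F_1)_-(F_2)_-(F_3)_-$. The function being integrated is then represented with majorant $M_\infty^3/(|X|\,|X-1|)$, which is integrable against every power of $\lambda$.
\end{proof}

\section{Generating MZVs}

From now on $N\ge4$ is even. Let $\delta$ be the adjoint of $\delta^*$. It acts on words of even length as the derivation determined by
\[
\delta(xx)=x,\qquad\delta(yy)=y,\qquad\delta(xy)=\delta(yx)=0 .
\]
It commutes with reversal, so $\delta\psi$ is antipalindromic for every $\psi\in\fg_N$.

\begin{define}
Let $\fh_N$ be the space of $\psi\in\fg_N$ such that $\langle f_1\shuffle f_2\shuffle f_3,\delta\psi\rangle=0$ for all antipalindromic $f_1,f_2,f_3$.
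\end{define}

In view of Proposition \ref{prop:J} and Corollary \ref{cor:three}, our task is to bound $\dim\fh_N$.

\subsection{Reduction modulo two}

The \emph{reduction} of a subspace of $\fg_N$ is the image in $\F\langle x,y\rangle$ of its elements with $2$-integral coefficients. It has the same dimension as the subspace. In $\F\langle x,y\rangle$ put
\[
A=x^2,\qquad C=[x,y],\qquad y_k=\operatorname{ad}_C^k(y).
\]
The elements $A,C,y$ generate a free associative algebra, and every Lie polynomial in $x,y$ of weight at least two is a Lie polynomial in $A,C,y$. Let $\ff$ be the free Lie algebra over $\F$ on $y_1,y_2,\dots$, where $y_k$ has weight $2k+1$. We need the following result, which is the main step in \cite{OAI}; see also \cite{Wi}.

\begin{theorem}[{\cite{OAI}}]\label{thm:oai}
Let $\psi\ne0$ lie in the reduction of $\fg_N$, and write it as a polynomial in $A,C,y$. Let $\chi(A,C,y)$ be its nonzero component with the least number $r$ of letters $y$. Then $\chi(0,C,y)$ is nonzero and lies in $\ff$.
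\end{theorem}

We call $g=\chi(0,C,y)$ the \emph{leading part} of $\psi$. It has length $r$ in the letters $y_k$, and $r$ is even because $N$ is.

We identify elements of $\F\langle C,y\rangle$ having $r$ letters $y$ with commutative polynomials, by
\[
C^{k_0}yC^{k_1}\cdots yC^{k_r}\longmapsto s_0^{k_0}s_1^{k_1}\cdots s_r^{k_r}.
\]
We also use the coordinates $(s;m_1,\dots,m_r)$, where $s=s_0$ and $m_i=s_{i-1}+s_i$. The word $y_{k_1}\cdots y_{k_r}$ becomes $m_1^{k_1}\cdots m_r^{k_r}$. Thus $g=g(m_1,\dots,m_r)$ does not depend on $s$, and it vanishes whenever one of its arguments does.

Consider the quotient algebra
\[
\F\langle x,y\rangle/(x^2)=\F\langle C,y\rangle\oplus\F\langle C,y\rangle\,x,
\]
in which $xC=Cx$ and $xy=yx+C$. The derivation $\partial_x$ with $\partial_xx=1$ and $\partial_xy=0$ extracts the coefficient of $x$. Let $H$ be the component with $r$ letters $y$ of the image of $\partial_x\delta\psi$ in $\F\langle C,y\rangle$.

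\begin{lem}\label{lem:H}
Up to a polynomial that does not depend on $s$,
\begin{equation}\label{eq:H}
H=\sum_{j\text{ odd}}\frac{g(m_1,\dots,m_r)+g(m_1,\dots,m_{j-1},s_{j-1},s_{j+1},m_{j+2},\dots,m_r)}{s_j}.
\end{equation}
\end{lem}
\begin{proof}
Give $y$ degree $1$ and $x$ degree $-1$. We need the part of $\delta\psi$ of degree $r-1$, modulo $(x^2)$. Write $\delta=\delta_x+\delta_y$ according to the letter contracted, so that $\delta_x$ has degree $1$ and $\delta_y$ has degree $-1$.

A monomial with at least two letters $A$ is sent into $(x^2)$ by $\delta$, and a monomial with one letter $A$ is sent into $(x^2)$ by $\delta_y$. Every monomial of $\psi$ has at least $r$ letters $y$. Comparing degrees, we see that only $\delta_x\chi_1$ and $\delta_yg$ contribute, where $\chi_1$ is the part of $\chi$ that is linear in $A$.

For monomials $u,v$ in $C,y$, we have $\partial_x\delta_x(uAv)\equiv uv$ if $u$ has an even number of letters $y$, and $\partial_x\delta_x(uAv)\equiv0$ otherwise. The Lie polynomial $\chi_1$ is unchanged when a scalar is added to $C$. Hence so is its contribution, which means that this contribution does not depend on $s$.

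Each monomial of $g$ is a product of factors $C$ and $yC^ky$, all of even length. The exponents $k$ are those of the $s_j$ with $j$ odd. We have $\delta_yC=0$ and $\delta_y(yy)=y$. For $k\ge1$, each of the $k+1$ junctions in $yC^ky$ contributes $yC^{k-1}xy$, because $xyx\equiv Cx$. So $\partial_x\delta_y$ acts on each variable $s_j$ with $j$ odd by $1\mapsto0$ and $s_j^k\mapsto(k+1)s_j^{k-1}$. That is,
\[
\partial_x\delta_yg\equiv\sum_{j\text{ odd}}\Big(\frac{\partial g}{\partial s_j}+\frac{g+g|_{s_j=0}}{s_j}\Big).
\]
The partial derivatives do not depend on $s$, and the remaining terms are \eqref{eq:H}.
\end{proof}

\begin{cor}\label{cor:inj}
The map $\delta$ is injective on $\fg_N$.
\end{cor}
\begin{proof}
Otherwise some $\psi\ne0$ in the reduction has $H=0$. Put $m_1=0$ in \eqref{eq:H}. Only one term survives, and we find that $g(s,s+m_2,m_3,\dots,m_r)/s$ does not depend on $s$. It vanishes at $s=m_2$, so $g=0$. This contradicts Theorem \ref{thm:oai}.
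\end{proof}

\begin{prop}\label{prop:prefix}
There is a linear form $\omega$ on the words of length four in the $y_k$, with $\omega(y_2y_1y_1y_3)=1$, that has the following property. If $g$ is the leading part of an element in the reduction of $\fh_N$, and $r\ge4$, then
\begin{equation}\label{eq:prefix}
\sum_{|u|=4}\omega(u)\,\langle uw,g\rangle=0\qquad\text{for every word $w$ in the $y_k$.}
\end{equation}
\end{prop}
\begin{proof}
Let $\psi\in\fh_N$. For any $f_2,f_3$, the product $(f_2-\tilde f_2)\shuffle(f_3-\tilde f_3)$ is fixed by reversal. Since $\delta\psi$ is antipalindromic, only the antipalindromic part of a third factor affects the pairing. So for all $f_1,f_2,f_3$,
\[
\big\langle x\shuffle f_1\shuffle(f_2-\tilde f_2)\shuffle(f_3-\tilde f_3),\,\delta\psi\big\rangle=0 .
\]
Take $\psi$ to be $2$-integral and reduce modulo two. Shuffling with $x$ is adjoint to $\partial_x$, and the shuffle product is dual to the coproduct for which $x$ and $y$ are primitive. The ideal $(x^2)$ is a Hopf ideal, and $\F\langle C,y\rangle$ is a Hopf subalgebra of the quotient. Both are stable under reversal. It follows that $H$ is killed by two successive contractions of the coproduct with linear forms $f+\tilde f$ on $\F\langle C,y\rangle$.

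Let $\nu$ be an indeterminate. Take $f(yC^k)=\nu^k$, and let $f$ vanish on all other monomials. Contraction with $f$ removes one letter $y$ and adds $\nu$ to each $C$ on its right. Contraction with $\tilde f$ does the same on the left. Writing $\mathbf m$ for a sequence of variables, and extending $H$ linearly to sums of sequences, the two results are $H(s;\mathbf m\shuffle\nu)$ and $H(s+\nu;\mathbf m\shuffle\nu)$. With a second indeterminate $\mu$ we obtain
\[
\sum_tH(t;\mathbf m\shuffle\mu\shuffle\nu)=0,\qquad t\in\{s,\ s+\mu,\ s+\nu,\ s+\mu+\nu\},
\]
where $\mathbf m$ has length $r-2$. Polynomials that do not depend on $s$ drop out of this sum, so we may substitute \eqref{eq:H}.

Specialize to $\mathbf m=(0,0,\mathbf w)$. The $j$th term of \eqref{eq:H} vanishes unless the two zeros are in positions $j$ and $j+1$. Only $\mu$ and $\nu$ can precede them, so $j=1$ or $j=3$. After replacing $t$ by $t+\mu+\nu$ in the terms with $j=3$, we get
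\[
\sum_t\frac1t\Big(g(t,t,\mathbf w\shuffle\mu\shuffle\nu)+g(\mu\shuffle\nu,t,t,\mathbf w)\Big)=0 .
\]
As $g$ is a Lie element, \eqref{eq:lie} applied at the second $t$ gives $g(t,t,\mathbf w\shuffle\mu\shuffle\nu)=g(t\shuffle\mu\shuffle\nu,t,\mathbf w)$. Two of these six terms cancel against $g(\mu\shuffle\nu,t,t,\mathbf w)$, leaving
\[
\sum_t\frac1t\Big(g(t\shuffle\mu,\nu,t,\mathbf w)+g(t\shuffle\nu,\mu,t,\mathbf w)\Big)=0 .
\]
This gives \eqref{eq:prefix}, if we define $\omega(y_iy_jy_ky_l)$ as the coefficient of $s^0\mu^4\nu^2$ in
\[
\sum_tt^{l-1}\Big((t^i\mu^j+\mu^it^j)\nu^k+(t^i\nu^j+\nu^it^j)\mu^k\Big).
\]
For $(i,j,k,l)=(2,1,1,3)$ this polynomial is $(\mu^2\nu+\mu\nu^2)\sum_tt^3=(\mu^2\nu+\mu\nu^2)^2$. Hence $\omega(y_2y_1y_1y_3)=1$.
\end{proof}

\subsection{Lie elements with a constrained prefix}

Let $\ff'\subset\ff$ be the ideal spanned by the elements of length at least five.

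\begin{lem}\label{lem:growth}
There is a constant $c<\rho$ such that the elements of $\ff'$ of weight $N$ satisfying \eqref{eq:prefix} form a space of dimension $O(c^N)$.
\end{lem}
\begin{proof}
Let $T$ and $T'$ be the enveloping algebras of $\ff$ and $\ff'$. Define $\theta:\ff'\to T$ by
\[
\theta(g)=\sum_{u,w}\omega(u)\,\langle uy_5w,g\rangle\,w .
\]
Then \eqref{eq:prefix} implies $\theta(g)=0$. Since all lengths are at least five, $\theta([g,g'])=\theta(g)g'-\theta(g')g$. Consider the element
\[
\kappa=[y_2,[y_1,[y_1,[y_3,y_5]]]]
\]
of weight $29$. Its only word ending in $y_5$ is $y_2y_1y_1y_3y_5$, so $\theta(\kappa)=1$. By the Shirshov--Witt theorem \cite[Chapter 2]{Re}, the Lie algebra $\ff'$ is free. As $\kappa\notin[\ff',\ff']$, we may include $\kappa$ in a homogeneous free generating set.

Let $\xi$ be a new letter, and let $T$ act on $T\xi T$ by the right adjoint action, denoted by a dot. Then $g\mapsto\xi\cdot\theta(g)$ is a derivation of $\ff'$, and it extends to a derivation $T'\to T\xi T$. By the Poincar\'e--Birkhoff--Witt theorem, $T'$ is a direct summand of $T$ both as a left and as a right $T'$-module. Projecting, we obtain a derivation $D:T'\to T'\xi T'$ that sends $\kappa$ to $\xi$ and kills $\ker\theta$.

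Write a nonzero $g\in\ker\theta$ in the free generators of $T'$. Let $g_m$ be its component with the least number $m$ of letters $\kappa$, and suppose that $m\ge1$. The component of $Dg$ with $m-1$ letters $\kappa$ is obtained from $g_m$ by replacing one $\kappa$ by $\xi$ in all possible ways. This is nonzero, a contradiction. So $m=0$, and $\ker\theta$ injects into $T'/(\kappa)$.

Let $\gamma(t)$ count the free generators of $\ff'$ by weight, and let $\Pi(t)$ be the Hilbert series of the enveloping algebra of $\ff/\ff'$. The Hilbert series of $T$ is $(1-t^2)/(1-t^2-t^3)$, so
\[
1-\gamma(t)=\Pi(t)\,\frac{1-t^2-t^3}{1-t^2}.
\]
The dimensions of $\ff/\ff'$ grow polynomially. Hence $\Pi$ and $\gamma$ converge for $|t|<1$, and $\gamma(1/\rho)=1$. By continuity there is $t_0\in(1/\rho,1)$ with $\gamma(t_0)-t_0^{29}<1$. The Hilbert series $1/(1-\gamma(t)+t^{29})$ of $T'/(\kappa)$ then converges at $t_0$, and we may take $c=1/t_0$.
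\end{proof}

\subsection{Spanning MZVs}

We first dispose of odd weights. If $w$ has odd length $n$, then (S3) and \eqref{eq:lie} give $\langle w,W\rangle\equiv\langle w+\tilde w,\Phi\rangle\equiv2\langle w,\Phi\rangle$ modulo $\cD_n$. So $\Zsv_n$ spans $\cZ_n/\cD_n$, and it lies in $\cP$ by Proposition \ref{prop:rep} and Lemma \ref{lem:param}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The annihilator of $\fh_N$ in $\fg_N^*$ is spanned by the classes of $\delta^*(f_1\shuffle f_2\shuffle f_3)$, with each $f_i$ homogeneous and antipalindromic. Choose odd functions $F_i$ with $[F_i]=f_i$. By Proposition \ref{prop:J}, the map $\per$ sends this class to the class of $\frac12J(F_1F_2F_3)\in\cZ_N$. This number lies in $\cP$, by Corollary \ref{cor:three} and Lemma \ref{lem:param}.

The annihilator has codimension $\dim\fh_N$. Filter the reduction of $\fh_N$ by the least number $r$ of letters $y$. By Theorem \ref{thm:oai}, taking leading parts embeds the associated graded space in the weight $N$ part of $\ff$. The lengths $r\le4$ contribute dimension $O(N^3)$. The other lengths together contribute $O(c^N)$, by Proposition \ref{prop:prefix} and Lemma \ref{lem:growth}. Since $c>1$, we get $\dim\fh_N=O(c^N)$.

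The last assertion follows by induction on the weight, using $\pi^2$ in weight two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gram}]
Suppose that $\psi\in\fg_N$ is orthogonal to $\delta^*f$ for every antipalindromic $f$. Then $\delta\psi=0$, since $\delta\psi$ is itself antipalindromic. By Corollary \ref{cor:inj}, $\psi=0$. So the classes of $\delta^*[F]$ with $F\in\cV_{N-1}$ odd span $\fg_N^*$. The first assertion now follows from Proposition \ref{prop:J} and the surjectivity of $\per$, and the second by induction on the weight.
\end{proof}

\subsection{Exact generation}\label{sec:exact}

If $\fh_N=0$ for every even $N$, the same proof gives $\cZ\subseteq\cP[\pi^2]$. We have not proved this vanishing. Proposition \ref{prop:prefix} places no condition on leading parts of length two, and the constant $c$ supplied by Lemma \ref{lem:growth} is only slightly smaller than $\rho$, so Theorem \ref{thm:main} is a statement about large weights. For each fixed $N$, the vanishing of $\fh_N$ is a finite problem in linear algebra over $\Q$.

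\begin{thebibliography}{99}
\bibitem{Ah} L. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., Amer. Math. Soc., 2006.
\bibitem{BK} D. Broadhurst and D. Kreimer, \emph{Knots and numbers in $\phi^4$ theory to 7 loops and beyond}, Int. J. Mod. Phys. C 6 (1995).
\bibitem{Br04} F. Brown, \emph{Polylogarithmes multiples uniformes en une variable}, C. R. Math. Acad. Sci. Paris 338 (2004).
\bibitem{Br09} F. Brown, \emph{On the periods of some Feynman integrals}, arXiv:0910.0114.
\bibitem{Br12} F. Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. 175 (2012).
\bibitem{Br14} F. Brown, \emph{Single-valued motivic periods and multiple zeta values}, Forum Math. Sigma 2 (2014).
\bibitem{Br17} F. Brown, \emph{Feynman amplitudes, coaction principle, and cosmic Galois group}, Commun. Number Theory Phys. 11 (2017).
\bibitem{BS} F. Brown and O. Schnetz, \emph{Single-valued multiple polylogarithms and a proof of the zig-zag conjecture}, J. Number Theory 148 (2015).
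\bibitem{CD} F. Chavez and C. Duhr, \emph{Three-mass triangle integrals and single-valued polylogarithms}, J. High Energy Phys. 11 (2012), 114.
\bibitem{Dr} V. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. 2 (1991).
\bibitem{Fu} H. Furusho, \emph{The multiple zeta value algebra and the stable derivation algebra}, Publ. Res. Inst. Math. Sci. 39 (2003).
\bibitem{OAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{PS} E. Panzer and O. Schnetz, \emph{The Galois coaction on $\phi^4$ periods}, Commun. Number Theory Phys. 11 (2017).
\bibitem{Por} J.-L. Portner, \emph{Graph integrals, Feynman periods, and single-valued multiple zeta values}, arXiv:2607.25595.
\bibitem{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
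\bibitem{Sch10} O. Schnetz, \emph{Quantum periods: a census of $\phi^4$-transcendentals}, Commun. Number Theory Phys. 4 (2010).
\bibitem{Sch14} O. Schnetz, \emph{Graphical functions and single-valued multiple polylogarithms}, Commun. Number Theory Phys. 8 (2014).
\bibitem{Sch21} O. Schnetz, \emph{Generalized single-valued hyperlogarithms}, arXiv:2111.11246.
\bibitem{Wi} T. Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.
\end{thebibliography}

\end{document}
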